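\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),ref=\roman*,leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclarePairedDelimiter\powerseries{[\![}{]\!]}
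\DeclarePairedDelimiter\laurent{(\!(}{)\!)}

\title{Halphen surfaces and orbifold Mordell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14D99 (14J27, 14G05, 11G99)}
\keywords{Halphen surface, weakly special variety, Calabi--Yau hypersurface, Campana points}

\begin{document}

\begin{abstract}
We give an elementary proof of Javanpeykar's theorem that the Weakly Special Conjecture fails as soon as one C-pair of general type and genus at most one satisfies Orbifold Mordell. The counterexample is obtained from a rational elliptic surface by a single equation, and it is a threefold however large the multiplicities are. We also give a short direct proof of his theorem on Calabi--Yau fibrations.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{section:introduction}

Bartsch, Campana, Javanpeykar and Wittenberg \cite{BCJW} found that the Weakly Special Conjecture is incompatible with Campana's Orbifold Mordell Conjecture. Their argument uses orbifold curves with all multiplicities equal to two. Javanpeykar \cite{Jav} extended it to arbitrary finite multiplicities, by means of Calabi--Yau hypersurfaces whose dimension grows with the multiplicities. We show that elliptic surfaces are enough. This makes the proof elementary and keeps the counterexample in dimension three.

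Call a smooth projective variety in characteristic zero \emph{weakly special} if, over an algebraic closure, none of its finite \'etale covers rationally dominates a variety of general type of positive dimension. The following conjecture appears in \cite[Conjecture~1.2]{HT}.

\begin{conjecture}[Weakly Special Conjecture]
Every weakly special smooth projective variety over a number field acquires a Zariski dense set of rational points over some finite extension.
\end{conjecture}

A \emph{C-pair} $(C,\Delta)$ over a number field $K$ consists here of a smooth projective curve $C$ and a divisor $\Delta=\sum_i(1-1/m_i)D_i$, with distinct closed points $D_i$ and integers $m_i\geq2$. We put $S=\sum_iD_i$. The pair is of \emph{general type} when $\deg(K_C+\Delta)>0$.

Fix a regular proper model $\mathcal C$ of $C$ over a ring of $\Sigma$-integers of $K$, and write $\mathcal D_i$ for the closure of $D_i$. Let $L/K$ be finite, and let $T$ be a finite set of finite places of $L$ that includes those above $\Sigma$. We call $P\in C(L)$ a \emph{Campana $\mathcal O_{L,T}$-point} if, whenever $P\notin D_i$ and $P$ meets $\mathcal D_i$ at a finite place $v\notin T$, it does so with multiplicity at least $m_i$. Campana's conjecture \cite[Conjecture~4.5]{Ca05} reads as follows.

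\begin{conjecture}[Orbifold Mordell]
For a C-pair of general type, the set of Campana $\mathcal O_{L,T}$-points is finite for all $L$ and $T$.
\end{conjecture}

Apart from the assertion about the dimension, the next result is \cite[Theorem~A]{Jav}.

\begin{alphtheorem}\label{theorem:A}
If one C-pair $(C,\Delta)$ of general type with $g(C)\leq1$ satisfies Orbifold Mordell, then the Weakly Special Conjecture is false. It then fails already for a threefold.
\end{alphtheorem}

Here is the construction. Take $m\geq\max_i m_i$ and put $N=m(m+1)$. A classical construction of Halphen gives a rational elliptic surface $\pi\colon E\to\PP^1$ whose only multiple fibre lies over $\infty$ and has multiplicity $N$. Let $t$ be a function on $C$ with a simple pole at each $D_i$. The threefold is
\begin{equation}\label{equation:threefold}
 \pi(e)=t(P)^m+t(P)^{m+1}w^N,
 \qquad (P,w,e)\in C\times\Gm\times E.
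\end{equation}
The left side can only have poles of order divisible by $N$. Suppose that $t(P)$ has a pole of order $\mu$ at some place. If the first term on the right dominates, then $m+1$ divides $\mu$. Otherwise $m$ divides $\mu$. Either way $\mu\geq m$, so $P$ is a Campana point. On the other hand, we can make either term dominate by choosing $w$. Since $m$ and $m+1$ are coprime, this will imply that the threefold is weakly special.

Let $f\colon X\to C$ be a fibration and let $f^*c=\sum_ja_jF_j$ be one of its fibres. The number $m_c=\min_ja_j$ is the \emph{inf-multiplicity} of this fibre, and the fibre is \emph{divisible} if $\gcd_ja_j>1$. The \emph{orbifold base} of $f$ is $(C,\sum_c(1-1/m_c)c)$. In \cite{Jav}, Theorem~\ref{theorem:A} is deduced from the following result \cite[Theorem~B]{Jav}. We do not need it for that purpose, but we reprove it in full.

\begin{alphtheorem}\label{theorem:B}
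Let $(C,\Delta)$ be a C-pair of general type over a number field $K$, with $g(C)\leq1$, and let $p<q$ be primes with $p\geq\max_im_i$. Then there is a fibration $f\colon X\to C$ over $K$, with $X$ smooth, projective and weakly special, which has the following properties.
\begin{enumerate}
\item It is isotrivial, with generic fibre a smooth hypersurface of degree $pq$ in $\PP^{pq-1}_{K(C)}$.
\item Its orbifold base is $(C,(1-1/p)S)$, and no geometric fibre is divisible.
\item If $(C,\Delta)$ satisfies Orbifold Mordell, then $f(X(L))$ is finite for all finite extensions $L/K$.
\end{enumerate}
\end{alphtheorem}

The proof in \cite{Jav} passes through two successive base changes, with a regular model at each stage. It relies on Campana's theorems that varieties of Kodaira dimension zero are special and that special varieties are weakly special \cite[Theorems~5.1 and~5.12]{Ca04}. It also quotes the description of fibre multiplicities by degrees of closed points, and the projection of integral points to Campana points \cite[Proposition~5.5]{BJ}. None of these results is invoked here. We do keep the fibration criterion of \cite{BCJW}, and prove the case that we need. Beyond basic algebraic geometry and resolution of singularities, our proof of Theorem~\ref{theorem:A} uses only the existence of Halphen surfaces and Kodaira's list of singular fibres. Our proof of Theorem~\ref{theorem:B} uses instead the theorems of Lefschetz and Akizuki--Nakano.

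The idea of pulling back an elliptic surface with one multiple fibre along a function on another surface is due to Bogomolov and Tschinkel \cite{BT}. Their threefolds lie over an orbifold \emph{surface} of general type. The new ingredient here is the function on the right of \eqref{equation:threefold}, which produces an orbifold \emph{curve}. The effect of multiple fibres on rational points was observed in \cite{CTSSD} and extended to inf-multiplicities in \cite{Ca05}. Coprime multiplicities are the source of weak specialness in \cite{BCJW,Jav}, and also in the quasi-projective example $\mathbb A^2\setminus\{x^2y^3=1\}$ of \cite{BJ}. For Theorem~\ref{theorem:B} we use, as in \cite{Jav}, Lang's diagonal form \cite{Lang} and the valuation argument attached to it (compare \cite[Proposition~4.4]{ELW}).

\begin{con}
Varieties are geometrically integral. A \emph{fibration} is a surjective morphism with geometrically connected fibres from a smooth projective variety to a smooth projective curve. Number fields are embedded in $\CC$; it is enough to check weak specialness and compute multiplicities over $\CC$. Discrete valuations have value group $\mathbb Z$.
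\end{con}

\section{Families of elliptic surfaces and of hypersurfaces}\label{section:geometry}

The first lemma is the fibration criterion \cite[Theorem~2.3]{BCJW} over a curve, and we adapt the proof given there.

\begin{lemma}\label{lemma:criterion}
Let $f\colon X\to C$ be a fibration over $\CC$ with $g(C)\leq1$. If no fibre is divisible and the general fibre is weakly special, then $X$ is weakly special.
\end{lemma}

\begin{proof}
Let $Y\to X$ be a connected finite \'etale cover, and let $Y\to D\to C$ be the Stein factorization. Suppose that $y\in D$ has ramification index $r$ over $c\in C$. Then $Y_y$ is the support of a connected component of $Y_c$ whose multiplicities are all divisible by $r$. This component is a finite \'etale cover of the connected scheme $X_c$, so $r$ divides every multiplicity of $X_c$. Hence $r=1$. Thus $D\to C$ is \'etale and $g(D)\leq1$.

Let $Y\dashrightarrow Z$ be dominant, with $Z$ of general type, and let $W$ be a resolution of the closure of the image of $Y$ in $D\times Z$. Either $W$ is birational to $D\times Z$, or $W$ is generically finite over $Z$ and hence of general type. In both cases the general fibre of $W\to D$ is of general type (in the second case by adjunction). It is dominated by a fibre of $Y\to D$, which is a connected \'etale cover of a general fibre of $f$, so it is a point. Therefore $D$ dominates $Z$, and $Z$ is a point.
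\end{proof}

We shall also use two simple observations. The first is \cite[Lemma~3.1(ii)]{BCJW}. Let $f\colon X\to C$ be a fibration over $\CC$, let $u$ be a local parameter at $c\in C$, and write $f^*c=\sum_ja_jF_j$. By the \emph{arc of order $r$ at $c$} we mean the $\CC\laurent z$-point of $C$ given by $u=z^r$. A lift of this point to $X$ extends by properness to $\gamma\colon\Spec\CC\powerseries z\to X$, and then $r=\sum_ja_j\ord_z\gamma^*F_j$. Thus
\begin{equation}\label{equation:arc}
 \text{the arc of order $r$ at $c$ lifts to $X$}
 \quad\Longrightarrow\quad
 \gcd\nolimits_ja_j\mid r\ \text{ and }\ \min\nolimits_ja_j\leq r.
\end{equation}

For the second, let $(C,\Delta)$ be a C-pair over $K$ and let $h\in K(C)^\times$. After removing finitely many places of $K$, the divisor of $h$ on $\mathcal C$ agrees with $\ord_{D_i}(h)\mathcal D_i$ in a neighbourhood of $\mathcal D_i$, for each $i$. So for $P\in C(L)\setminus S$, and for $v$ not lying above the removed places,
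\begin{equation}\label{equation:meeting}
 \text{$P$ meets $\mathcal D_i$ at $v$ with multiplicity $\mu>0$}
 \quad\Longrightarrow\quad
 v(h(P))=\mu\ord_{D_i}(h).
\end{equation}

\subsection{Halphen's rational elliptic surfaces}\label{subsection:halphen}

Let $N\geq2$. On a smooth plane cubic over $\overline\QQ$, with a flex as origin, choose nine distinct points whose sum has order exactly $N$. Let $E$ be the blow-up of the plane at these points, and let $A\subset E$ be the strict transform of the cubic. It is classical that $|NA|$ is a pencil without base points, and that it defines a relatively minimal genus one fibration
\[
 \pi\colon E\longrightarrow\PP^1,\qquad \pi^*\infty=NA,
\]
with no other multiple fibre; see \cite[Proposition~2.2 and \S2.2]{CD}. By Kodaira's list \cite[V.7]{BHPV}, each of the other fibres has a component of multiplicity one. Let $K_0$ be a number field over which $E$, $A$ and $\pi$ are defined.

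\begin{proposition}\label{proposition:halphen}
The function $\pi$ has the following properties.
\begin{enumerate}
\item Every $x\in\CC\laurent z$ whose order is nonnegative or divisible by $N$ equals $\pi(e)$ for some $e\in E(\CC\laurent z)$.
\item There is an integer $M\geq1$ such that, for every field $L\supset K_0$, every discrete valuation $v$ of $L$ with $v(M)=0$, and every $e\in(E\setminus A)(L)$, the value $v(\pi(e))$ is nonnegative or divisible by $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $x\in\CC\powerseries z$, apply Hensel's lemma at a smooth point of the fibre over $x(0)$. Otherwise $1/x=y^N$ with $y\in z\CC\powerseries z$. At a point of $A$ there are formal coordinates $(\xi,\eta)$ with $1/\pi=\xi^N$, and we take $e=(y,0)$.

(ii) The morphism $\pi$ and the equality of effective Cartier divisors $\pi^*\infty=NA$ spread out to a proper model of $E$ over some $\mathcal O_{K_0}[1/M]$. The point $e$ extends over the valuation ring of $v$. If $v(\pi(e))<0$, then $-v(\pi(e))$ is its intersection multiplicity with $\pi^*\infty$, which is a multiple of $N$.
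\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
Take $m\geq\max_im_i$ and $N=m(m+1)$, and let $\pi\colon E\to\PP^1$ be as above. Choose $t\in K(C)^\times$ with a simple pole at every $D_i$, and let $C^\circ$ be the complement of all zeros and poles of $t$. Over $K'=KK_0$, put
\[
 U=\{(P,w,e)\in C^\circ\times\Gm\times E:\ \pi(e)=\phi(P,w)\},
 \qquad \phi=t^m+t^{m+1}w^N.
\]
Since $\partial\phi/\partial w$ vanishes nowhere, $U$ is smooth. The projection $U\to C^\circ\times\Gm$ is a base change of $\pi$, so $U$ is a geometrically connected threefold. Let $X$ be a projective resolution of the closure of $U$ in $C\times\PP^1\times E$ which is an isomorphism over $U$. The projection $f\colon X\to C$ is a fibration. On its general fibre $F$, the function $w\colon F\to\PP^1$ is a fibration whose general fibre is a smooth fibre of $\pi$.

\emph{The threefold $X$ is weakly special.}
On $F$ the function $t$ is a nonzero constant. Along the arcs $w=a+z$, for $a\in\CC$, the function $\phi$ has nonnegative order, and along $w=1/z$ it has order $-N$. These arcs lift to $F$ by Proposition~\ref{proposition:halphen}(i). By \eqref{equation:arc}, the fibration $F\to\PP^1$ has no divisible fibre. Curves of genus one are weakly special, so $F$ is weakly special by Lemma~\ref{lemma:criterion}.

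Now let $c\in C(\CC)$. Along the arc of order $r$ at $c$, the order of $t$ is a multiple of $r$. Put $w=z^k$. Then
\[
 \ord_z\phi=
 \begin{cases}
  m\ord_zt&\text{for }k\gg0,\\
  (m+1)\ord_zt+Nk&\text{for }k\ll0.
 \end{cases}
\]
The first value is divisible by $N$ when $r=m+1$, and the second when $r=m$. By Proposition~\ref{proposition:halphen}(i), the arcs of orders $m$ and $m+1$ at $c$ both lift to $X$. So $f^*c$ is not divisible, by \eqref{equation:arc}. A second application of Lemma~\ref{lemma:criterion} shows that $X$ is weakly special.

\emph{Its rational points are not potentially dense.}
Let $L/K'$ be finite. Let $T$ consist of the places of $L$ that divide $M$, lie above $\Sigma$, or are excluded in \eqref{equation:meeting} for $h=t$. Let $(P,w,e)\in U(L)$, and suppose that $P$ meets $\mathcal D_i$ at $v\notin T$ with multiplicity $\mu$, where $0<\mu<m$. Then $v(t(P))=-\mu$, so the two terms of $\phi(P,w)$ have valuations
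\[
 -m\mu\qquad\text{and}\qquad-(m+1)\mu+Nv(w).
\]
These integers are distinct modulo $N$, neither is divisible by $N$, and the first is negative. Hence $v(\pi(e))$, which is their minimum, is negative and not divisible by $N$. This contradicts Proposition~\ref{proposition:halphen}(ii).

Thus $f(U(L))$ consists of Campana $\mathcal O_{L,T}$-points of $(C,\Delta)$, and is finite by hypothesis. So $X(L)$ lies in the union of $X\setminus U$ and finitely many fibres of $f$, and is not Zariski dense.
\end{proof}

\begin{remark}
The last valuation computation also applies to the order of vanishing along a component of a fibre over $S$, with $L=\CC(X)$. It shows that every such component has multiplicity at least $m$. By \eqref{equation:arc}, the inf-multiplicity is exactly $m$. So every integer $m\geq2$ is the inf-multiplicity of a non-divisible fibre in a family of elliptic surfaces.
\end{remark}

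\subsection{Lang's diagonal hypersurfaces}\label{subsection:diagonal}

This subsection is independent of the previous one. The function $h$ below replaces the two base changes of \cite{Jav}, and one valuation argument is applied both to divisors and to places of number fields.

\begin{proof}[Proof of Theorem~\ref{theorem:B}]
Put $d=pq$. By weak approximation, choose $t,s\in K(C)^\times$ with simple poles at every $D_i$, such that $s$ is a unit at all other zeros and poles of $t$. Then $h=t^ps^q$ has order $-(p+q)$ at every $D_i$, and this number is prime to $d$. At every other point its order is divisible by $p$ or by $q$. Let $C^\circ$ be the complement of the zeros and poles of $h$, and define $U\subset C^\circ\times\PP^{d-1}$ by
\begin{equation}\label{equation:diagonal}
 x_0^d+hx_1^d+\cdots+h^{d-1}x_{d-1}^d=0.
\end{equation}
This is a smooth family over $C^\circ$, which becomes the constant Fermat family after adjoining $h^{1/d}$. Any smooth projective compactification $f\colon X\to C$ of it therefore satisfies~(i).

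Suppose that \eqref{equation:diagonal} has a nontrivial solution in a field with a discrete valuation $v$, where $h\neq0$. Two nonzero terms must have the same valuation, so $d\mid(i-j)v(h)$ for some $0\leq j<i<d$. Hence
\begin{equation}\label{equation:pq}
 p\mid v(h)\qquad\text{or}\qquad q\mid v(h).
\end{equation}
Over $\CC\laurent z$ this condition is also sufficient. Indeed, if $p\mid\ord_zh$, then $-h^q$ is a $d$-th power and $x_0^d+h^qx_q^d=0$ has a nontrivial solution; the other case is symmetric.

Consequently the arcs of orders $p$ and $q$ lift to $X$ at every point of $C$, and the arc of order one lifts at every point outside $S$. By \eqref{equation:arc}, no fibre is divisible, and the inf-multiplicity is one outside $S$ and at most $p$ over $S$. A component of multiplicity $a$ over $S$ defines a valuation of $\CC(X)$ with $v(h)=-(p+q)a$, so $a\geq p$ by \eqref{equation:pq}. This proves~(ii).

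Similarly, let $P\in f(U(L))$ meet $\mathcal D_i$ with multiplicity $\mu>0$ at a place $v$ for which \eqref{equation:meeting} holds. Then $v(h(P))=-(p+q)\mu$, so $\mu\geq p\geq m_i$ by \eqref{equation:pq}. Thus $f(U(L))$ consists of Campana $\mathcal O_{L,T}$-points for a fixed $T$. As $C\setminus C^\circ$ is finite, (iii) follows.

By Lemma~\ref{lemma:criterion}, it remains to show that a smooth complex hypersurface $F\subset\PP^{d-1}$ of degree $d$ is weakly special. We use a standard vanishing argument. Since $\dim F=d-2\geq4$, the Lefschetz theorems \cite[\S3.1]{Laz} say that $F$ is simply connected and that $\mathcal O_F(1)$ generates its Picard group. Suppose that $F\dashrightarrow Z$ is dominant, with $Z$ smooth projective of general type and of dimension $r>0$. This map is defined outside codimension two, so the pullback of $\omega_Z$ extends to a line bundle $\mathcal O_F(k)$ with a nonzero map to $\Omega_F^r$. Some positive power of this line bundle has two independent sections, so $k>0$. But $H^0(F,\Omega^r_F(-k))=0$ for $k>0$. For $r<\dim F$ this is Akizuki--Nakano vanishing \cite[\S4.2]{Laz}, and for $r=\dim F$ it holds because $\omega_F$ is trivial. This contradiction completes the proof.
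\end{proof}

\end{document}
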